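\documentclass[a4paper,11pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof of Seymour and Woodall's conjecture\\ for graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Deng proved that a graph $G$ with independence number at most two has a $K^{\ell}_{\ell,\chi(G)-\ell}$-minor whenever $2\leq 2\ell\leq\chi(G)$, where $K^{\ell}_{\ell,m}$ is the join of a clique on $\ell$ vertices and an independent set on $m$ vertices. This settles a conjecture of Seymour and Woodall for such graphs. Their proof depends on the seagull packing theorem of Chudnovsky and Seymour. We give a short proof from first principles, based on a maximum matching among the color classes of $G$. It covers all $\ell\leq\lceil\chi(G)/2\rceil$, and the minor it produces is odd, which confirms a later conjecture of Chen and Deng.
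\end{abstract}

\section{Introduction}
Throughout, graphs are finite and nonempty, with no loops or parallel edges. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\alpha(G)$ for its independence number. A \emph{minor} of $G$ is a graph that arises from a subgraph of $G$ by contracting edges. The join of a clique on $\ell$ vertices and an independent set on $m$ vertices is denoted by $K^{\ell}_{\ell,m}$.

The background of this note is a conjecture of Hadwiger \cite{H} from 1943.

\begin{conjecture}[Hadwiger]\label{conj:H}
The complete graph on $\chi(G)$ vertices is a minor of $G$, for all graphs $G$.
\end{conjecture}

Graphs with $\alpha(G)\leq2$ have long been a test case; see \cite{PST,Sey}. For such a graph on $n$ vertices the conjecture predicts a complete minor of order at least $n/2$, while a theorem of Duchet and Meyniel \cite{DM} gives order at least $n/3$. A recent preprint of OpenAI \cite{O} constructs counterexamples to Conjecture \ref{conj:H} in this very class. The following weakening is due to Woodall \cite{W} and, independently, to Seymour (see \cite{KP}).

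\begin{conjecture}[Seymour, Woodall]\label{conj:SW}
If $1\leq\ell<\chi(G)$, then $K_{\ell,\chi(G)-\ell}$ is a minor of $G$.
\end{conjecture}

Chen and Deng established Conjecture \ref{conj:SW} for $\alpha(G)\leq 2$ in a stronger form.

\begin{theorem}[\cite{CD}]\label{thm:CD}
If $\alpha(G)\leq2$ and $\ell$ is an integer with $1\leq\ell\leq\chi(G)/2$, then $K^{\ell}_{\ell,\chi(G)-\ell}$ is a minor of $G$.
\end{theorem}

A \emph{seagull} is an induced path on three vertices. The proof in \cite{CD} uses Chudnovsky and Seymour's characterization of the graphs with $\alpha(G)\leq2$ that have $\ell$ disjoint seagulls \cite{CS}. It also uses their theorem on graphs with a large clique \cite{CS}, a connectivity theorem of Blasiak \cite{B}, and a theorem of Stehl\'ik \cite{St} on critical graphs. Further arguments are then needed for graphs on $4\ell-1$ vertices and for joins of two graphs with odd chromatic numbers. In a sequel \cite{CD2}, again relying on \cite{CS}, Chen and Deng found $K_{\ell,\chi(G)-\ell}$ as an odd minor, and conjectured that Theorem \ref{thm:CD} itself holds for odd minors.

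We prove Theorem \ref{thm:CD} without these four tools and without the two special cases. Call a vertex \emph{universal} if it is adjacent to all other vertices of its graph. A \emph{seagull minor} of $G$ is a graph obtained by contracting each of some pairwise disjoint seagulls of $G$ to a vertex, and then deleting vertices.

\begin{theorem}\label{thm:main}
Every graph $G$ with $\alpha(G)\leq2$ has a seagull minor on $\chi(G)$ vertices, at least half of which are universal.
\end{theorem}

A graph on $k$ vertices with at least $\ell$ universal vertices contains $K^{\ell}_{\ell,k-\ell}$ as a subgraph. So Theorem \ref{thm:main} implies Theorem \ref{thm:CD}, even for all $\ell\leq\lceil\chi(G)/2\rceil$. It also implies the conjecture from \cite{CD2}, as we note at the end of Section \ref{sec:proof}.

Two parts of our argument are borrowed. Contracting seagulls to create universal vertices goes back to \cite{DM}. The reduction to vertex-critical graphs with connected complement is that of Plummer, Stiebitz and Toft \cite{PST}; it is also used in \cite{CD,CD2}, and in matching language by Deng and Wu \cite{DW} for immersions. The new step is Lemma \ref{lem:pairs}, in which the color classes are matched with each other and one augmentation replaces the packing theorem.

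\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to every vertex of $X$. A matching \emph{misses} a vertex if none of its edges contains that vertex, and \emph{covers} it otherwise.

The only known result we need is a textbook lemma of Gallai. For completeness we recall its standard proof (compare \cite[Section 24.1]{Sch}).

\begin{lemma}[Gallai \cite{G}]\label{lem:G}
Let $H$ be a connected graph in which each vertex is missed by some maximum matching. Then every maximum matching of $H$ misses exactly one vertex.
\end{lemma}
\begin{proof}
Otherwise, choose a maximum matching $M$ and distinct vertices $u,v$ missed by $M$, with the distance between $u$ and $v$ minimum. They are nonadjacent, so a shortest path between them has an internal vertex $w$. Among the maximum matchings missing $w$, choose $N$ with $|M\cap N|$ largest. By the minimality of the distance, $N$ covers both $u$ and $v$. As $|M|=|N|$, some vertex $x\neq w$ is covered by $M$ and missed by $N$. Let $xy\in M$. Since $N$ is maximum, it has an edge $e$ containing $y$. Replacing $e$ by $xy$ contradicts the choice of $N$.
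\end{proof}

\begin{lemma}\label{lem:pairs}
Let $G$ be a graph with $\alpha(G)\leq2$. Suppose that $V(G)$ is partitioned into one vertex $z$ and $k-1$ pairs of nonadjacent vertices. Then $G$ has a seagull minor on $k$ vertices, at least half of which are universal.
\end{lemma}
\begin{proof}
By a \emph{pair} we mean one of the given $k-1$ pairs. Two pairs $P,Q$ are \emph{linked} if there are at least three edges between them. Since $\alpha(G)\leq2$, every vertex of $P$ has a neighbor in $Q$, and vice versa. This gives the following.
\begin{itemize}
\item[(a)] If $P,Q$ are not linked, then the edges between them form a matching of size two. In particular, if a vertex of $P$ is complete to $Q$, then $P,Q$ are linked.
\item[(b)] If $P,Q$ are linked, then $G[P\cup Q]$ is either a $4$-cycle, or a $4$-vertex path with one end in $P$ and the other in $Q$.
\end{itemize}
Form an auxiliary graph whose vertices are the pairs, two being adjacent when they are linked. Let $M$ be a maximum matching of this graph, let $s:=|M|$, and let $U_1,\dots,U_t$ be the pairs missed by $M$. Thus $k=2s+t+1$.

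\begin{claim}\label{cl:cliques}
If $t\geq1$, then we can write $U_i=\{a_i,b_i\}$ so that $A:=\{a_1,\dots,a_t\}$ and $B:=\{b_1,\dots,b_t\}$ are cliques, and every vertex outside $A\cup B$ is complete to $A$ or to $B$.
\end{claim}
\begin{proof}
No two of $U_1,\dots,U_t$ are linked, as $M$ is maximum. Write $U_1=\{a_1,b_1\}$. By (a), we can label each other $U_i$ so that its edges to $U_1$ are $a_1a_i$ and $b_1b_i$. Then $b_1$ has no neighbor in $A$ and $a_1$ has no neighbor in $B$, so $A$ and $B$ are cliques. By (a) again, $a_ia_j$ and $b_ib_j$ are the only edges between $U_i$ and $U_j$ for $i\neq j$. Hence there is no edge between $A$ and $B$. As $\alpha(G)\leq2$, no vertex outside $A\cup B$ has a non-neighbor in both.
\end{proof}

If $t\geq1$, we may assume by symmetry that $z$ is complete to $A$. If $t=0$, set $A:=\{z\}$ and $B:=\emptyset$. In both cases $A\cup\{z\}$ is a clique on $t+1$ vertices, and $|A|\geq(t+1)/2$.

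\begin{claim}\label{cl:split}
For each edge $PQ$ of $M$, the set $P\cup Q$ splits into a seagull and a vertex complete to $A$.
\end{claim}
\begin{proof}
Call a vertex of $P\cup Q$ \emph{spare} if the other three form a seagull. In (b), the spare vertices are all four vertices of the cycle, or the two ends of the path. Suppose that every spare vertex has a non-neighbor in $A$.

Let $u,v$ be any two nonadjacent spare vertices. Each vertex of $A$ is adjacent to $u$ or $v$. Hence $t\geq2$, and there are $i\neq j$ such that $a_i$ is adjacent to $u$ but not $v$, and $a_j$ is adjacent to $v$ but not $u$. By Claim \ref{cl:cliques}, both $u$ and $v$ are complete to $B$. So $u$ is complete to $U_i$ and $v$ is complete to $U_j$. By (a), the pair containing $u$ is linked to $U_i$, and the pair containing $v$ is linked to $U_j$.

If $G[P\cup Q]$ is a path, apply this to its two ends. If it is a cycle, apply this with $\{u,v\}=P$ and then with $\{u,v\}=Q$, to see that each of $P,Q$ is linked to at least two of $U_1,\dots,U_t$. Either way, there are $i\neq j$ with $P$ linked to $U_i$ and $Q$ linked to $U_j$. Replacing $PQ$ by $PU_i$ and $QU_j$ enlarges $M$, a contradiction.
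\end{proof}

Claim \ref{cl:split} gives $s$ disjoint seagulls and $s$ further vertices complete to $A$. Contract the seagulls and delete $B$. The resulting graph has $2s+t+1=k$ vertices. Each contracted seagull is universal in it, because the two ends of a seagull are nonadjacent and so every other vertex of $G$ is adjacent to one of them. The vertices of $A$ are then universal as well. Thus there are at least $s+|A|\geq k/2$ universal vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|V(G)|$, the one-vertex case being trivial. We may assume that $\chi(G-v)<\chi(G)$ for every vertex $v$, since otherwise the minor of $G-v$ given by induction will do. Let $H$ be the complement of $G$.

If $H$ is disconnected, then $G$ is the join of two smaller graphs $G_1,G_2$, and $\chi(G)=\chi(G_1)+\chi(G_2)$. The join of the two minors given by induction is a seagull minor of $G$ on $\chi(G)$ vertices. Their universal vertices remain universal in the join, so we are done.

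Now let $H$ be connected. Color classes of $G$ have at most two vertices, so the optimal colorings of $G$ correspond to the maximum matchings of $H$, with the one-vertex classes being the missed vertices. Since $\chi(G-v)<\chi(G)$, each vertex $v$ is a class by itself in some optimal coloring. By Lemma \ref{lem:G}, an optimal coloring therefore consists of one single vertex and $\chi(G)-1$ pairs. Lemma \ref{lem:pairs} completes the proof.
\end{proof}

Finally, we deduce the conjecture from \cite{CD2}. A minor is \emph{odd} if its vertices can be represented by disjoint trees of $G$, with the vertices of these trees colored $1$ and $2$, so that each tree is properly colored and each edge of the minor is represented by a monochromatic edge of $G$. As in \cite{CD2}, give color $2$ to the middle vertex of each contracted seagull and color $1$ to all other vertices. When $\alpha(G)\leq2$, every vertex outside a seagull is adjacent to one of its ends, so this coloring shows that every seagull minor is odd. Hence $K^{\ell}_{\ell,\chi(G)-\ell}$ is an odd minor of $G$ whenever $\alpha(G)\leq2$ and $1\leq\ell\leq\lceil\chi(G)/2\rceil$.

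\end{document}
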